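# Radion Stabilization and Vacuum Energy for General Warp Factors

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the low-energy theory of two branes in five-dimensional $U(1)_R$-gauged supergravity with any number of vector multiplets, for any cubic norm function and to all orders in the warping. With canonical brane matter and arbitrary brane superpotentials there is no de Sitter minimum, and no Minkowski minimum with all real moduli massive. Constant superpotentials can stabilize a non-exponential warp factor at negative vacuum energy, but only if the norm function is not hyperbolic. One brane-localized Einstein term removes the obstruction. It gives tree-level Minkowski and de Sitter vacua, at arbitrarily strong warping, with no Polonyi field, dilaton or gaugino condensate.

---

A warped extra dimension explains a hierarchy of scales only once the distance between the branes is fixed. In the supersymmetric Randall–Sundrum (RS) model, constant brane superpotentials fix it, but at negative vacuum energy [1–3]. Lalak [1] cancelled this energy with a Polonyi field together with a superpotential for a bulk dilaton. He also proposed an effective action for a general warp factor, and argued that supersymmetry breaking should then generically stabilize the radion.

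Much of the effective action is now known. When vector multiplets drive the warping, the BPS equations were integrated in [4] and the moduli metric was found in [5]. The superfield reductions [6,7] give the Kähler potential as the solution of a boundary value problem. They solve it for special norm functions, or near backgrounds with constant scalars. The potential of detuned branes was obtained in [8] for one scalar with an exponential bulk superpotential. Instability theorems exist for unwarped compactifications [6] and for five-dimensional de Sitter vacua [9]. The Minkowski vacua with broken supersymmetry in [1,10] use a bulk hypermultiplet and a separate uplifting sector.

Here we treat all warp factors generated by vector multiplets at once. We find the exact potential (A), prove an obstruction to vacua with $V\ge0$ (B), determine when a non-exponential warp factor can be stabilized with $V<0$ (C), and construct vacua with $V\geq 0$ (D). The analysis is at tree level, in the two-derivative four-dimensional theory.

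---

Take $n$ vector fields, including the graviphoton, all odd on $S^1/Z_2$. The bulk is specified by a cubic norm $\mathcal N(X)=C(X,X,X)$ and Fayet–Iliopoulos parameters $k_I$, not all zero. We require positive bulk kinetic terms everywhere between the branes. This means that $\mathcal N(X)>0$ and that $B_X=C(X,\cdot,\cdot)$ has signature $(+,-,\dots,-)$.

Our only input is the reduction of [6,7], supplemented by brane kinetic terms as in [1,11]. In Planck units, with $t^I=T^I+\bar T^I$,

$$K=-3\log\Omega,\qquad \Omega=f(t)+\rho_1+\rho_2\,e^{-k\cdot t},\qquad W=W_1(\Phi_1)+e^{-3k\cdot T}W_2(\Phi_2),\tag{1}$$

$$f(t)=\operatorname*{ext}_{\tau}\int dx^5\,e^{-k\cdot\tau}\,\mathcal N(\partial_5\tau)^{1/3},\qquad \rho_i=r_i-\tfrac13|\Phi_i|^2 .\tag{2}$$

The path $\tau^I$ runs from $0$ on brane 1 to $t^I$ on brane 2, and the warp factor is $a^2=e^{-k\cdot\tau}$. Each $\Phi_i$ stands for any number of brane chiral fields. The constants $r_i$ multiply brane-localized Einstein terms.

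To solve (2), put $X=a\,\partial_5\tau/\mathcal N(\partial_5\tau)^{1/3}$. The momentum conjugate to $\tau$ is $p=C(X,X,\cdot)$. Since $\delta p=2B_X\delta X$, we can regard $X$ as a function of $p$. Define

$$\nu=\mathcal N(X)=a^3,\qquad N(p)=\nu^2,\qquad F=N^{1/3}=a^2 .$$

The function $N$ is homogeneous of degree three, and $\partial N/\partial p=3\nu X$.

Introduce the coordinate $s$ by $ds=-a^2\mathcal N(\partial_5\tau)^{1/3}dx^5$, and write a prime for $d/ds$. The Euler–Lagrange equation and the definition of $X$ become

$$p'=k,\qquad \tau'=-\tfrac13\,\partial\log N/\partial p .\tag{3}$$

This is the linear BPS flow of [4]. A background is therefore a segment from $p_2$ to $p_1=p_2+fk$, with $f=s_1-s_2$ and $N(p_1)=1$. A subscript 1 or 2 will denote the value on that brane.

Set $q=p_2/f$. Then

$$t=\frac13\int_0^1du\;\partial\log N(q+uk),\qquad f^{-3}=N(q+k),\qquad e^{-3k\cdot t}=\frac{N(q)}{N(q+k)} .\tag{4}$$

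Contracting the first equation with $q$ and integrating by parts gives the bulk Kähler potential as a Legendre transform,

$$-3\log f=3-3\,q\cdot t+\int_0^1du\,\log N(q+uk).\tag{5}$$

The right side is stationary in $q$ by (4). The same integral appears in [5] as a function of the integration constants. Equation (5) converts it to the chiral fields $T^I$ in which (1) is holomorphic.

For $\rho_i=0$ we obtain

$$K_I=-3q_I,\qquad K^{I\bar J}=\frac19\int_0^1du\,h^{IJ}(q+uk),\qquad h=-\partial^2\log N=\frac{3}{2\nu}\Big(\frac{3XX}{\nu}-B_X^{-1}\Big).$$

The signature of $B_X$ makes $h$ positive definite. The metric is thus positive, and the $q_I$ are good coordinates.

**(A)** *Let $\lambda=F'$, $P_i=|W_i-\frac13\Phi_i\cdot\partial W_i|^2$ and $\Lambda_i=|\partial W_i|^2$. The scalar potential of (1) is exactly*

$$V=\frac{U_1+U_2}{\Omega^2},\qquad \Omega=s_1-s_2+\rho_1F_1+\rho_2F_2,\tag{6}$$

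$$U_1=\Lambda_1F_1^2-\frac{P_1N_1'}{1+r_1\lambda_1},\qquad U_2=\Lambda_2F_2^2+\frac{P_2N_2'}{1-r_2\lambda_2}.$$

*The Kähler metric is positive if $\Omega$, $1+r_1\lambda_1$ and $1-r_2\lambda_2$ are positive.*

To derive this, start with $\rho_i=0$ and constant $W_i$. Write $w_1=W_1$ and $w_2=e^{-3k\cdot T}W_2$, so that

$$D_IW=-3\,[\,q_Iw_1+(q+k)_Iw_2\,].\tag{7}$$

Let $\ell(u)=\log N(p)$ at $p=q+uk$. Homogeneity gives $h(p,p)=3$, $h(p,k)=\dot\ell$ and $h(k,k)=-\ddot\ell$. Hence

$$h(q,q)=3-\tfrac{d}{du}\big[u^2\dot\ell\big],\qquad h(q+k,q+k)=3-\tfrac{d}{du}\big[(1-u)^2\dot\ell\big],\qquad h(q,q+k)=3+\tfrac{d}{du}\big[u(1-u)\dot\ell\big].$$

On integration the constants cancel $-3|W|^2$, and only endpoint terms remain:

$$V=e^K\big[\dot\ell(0)|w_2|^2-\dot\ell(1)|w_1|^2\big]=\frac{|W_2|^2N_2'-|W_1|^2N_1'}{f^2}.\tag{8}$$

For $N=p^3$ this is the RS potential of [1]. For a power-law $N(s)$ it agrees with the potential of [8] at vanishing axions.

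Now restore the compensator $\phi$. Use coordinates that include $\phi_1=\phi$, $\phi_2=\phi e^{-k\cdot T}$ and $\chi_i=\phi_i\Phi_i$. Then

$$\mathcal K=|\phi|^2\Omega=|\phi|^2f+\sum_i\big(r_i|\phi_i|^2-\tfrac13|\chi_i|^2\big),\qquad \hat W=\sum_i\phi_i^3\,W_i(\chi_i/\phi_i),$$

and eliminating the auxiliary fields gives $V=-\mathcal K^{A\bar B}\hat W_A\overline{\hat W_B}/(3\mathcal K^2)$.

Equation (8) holds for all $W_1,W_2$, and $N'=3a^4\lambda$. So at $r_i=0$ the $(\phi_1,\phi_2)$ block of $\mathcal K^{A\bar B}$ is $\mathrm{diag}(\lambda_1,-\lambda_2)$. Adding $\mathrm{diag}(r_1,r_2)$ to $\mathcal K_{A\bar B}$ changes this block to

$$\mathrm{diag}\Big(\frac{\lambda_1}{1+r_1\lambda_1},\,\frac{-\lambda_2}{1-r_2\lambda_2}\Big)$$

and multiplies the determinant by $(1+r_1\lambda_1)(1-r_2\lambda_2)$. The $\chi_i$ have constant diagonal kinetic terms and contribute $\Lambda_iF_i^2$. This gives (6). When both factors are positive, the signature of $\mathcal K_{A\bar B}$ cannot change as the $r_i$ are scaled up from zero, which proves the last claim.

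The axions $\mathrm{Im}\,T^I$ do not appear in (6). The expression is also invariant under a common rescaling of $p_1$ and $p_2$, so we drop the condition $N(p_1)=1$. We may then slide either brane along the flow, or translate both $p_i$ by the same covector. At a stationary point with $V=V_0$, the Hessian of

$$\mathcal E=U_1+U_2-V_0\,\Omega^2$$

is $\Omega^2$ times that of $V$.

---

To study vacua we need the constraints that the cubic form places on the warp factor. Decompose

$$2X'=mX+Z,\qquad C(X,X,Z)=0,\qquad C(X,Z,Z)=-v\nu,\qquad \mathcal N(Z)=\sigma v\nu .$$

Here $v\ge0$, and $v$ vanishes only when $p$ is parallel to $k$. In that case it vanishes along the whole flow, the bulk scalars are constant, and the warp factor is exponential. Terms containing $v\sigma$ are then zero.

Differentiating $2B_XX'=k$ gives $B_XX''=-C(X',X',\cdot)$. Starting from $\nu'=\frac32k\cdot X$, it follows that $\nu''=3C(X,X',X')$ and $\nu'''=-3\mathcal N(X')$. That is,

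$$\nu'=\tfrac32m\nu,\qquad \nu''=\tfrac34(m^2-v)\nu,\qquad \nu'''=-\tfrac38(m^3-3mv+\sigma v)\nu .$$

With $\psi=4m+\sigma$, these imply

$$m'=-m^2-\tfrac12v,\qquad v'=\tfrac12(\sigma-8m)v,\tag{9}$$

$$F'=mF,\qquad F''=-\tfrac12vF,\qquad (F^2)''=m(F^2)'-vF^2,\tag{10}$$

$$N'=3mN,\qquad N''=\tfrac32(4m^2-v)N,\qquad N'''=mN''-\tfrac34v\psi N .\tag{11}$$

The main step is that stationarity reduces any number of vector multiplets to one.

*If $r_i=0$, $P_1P_2>0$ and $v>0$, then at a stationary point the whole flow $X(s)$ lies in the plane $\Pi$ spanned by $X_1$ and $X_2$.*

The vectors $X_1,X_2$ are independent, since otherwise $p$ would be parallel to $k$. Translate both $p_i$, and use $\partial N'/\partial p=3(\nu X)'$ and $\partial F/\partial p\propto X$. Stationarity gives

$$P_2\nu_2X_2'-P_1\nu_1X_1'\in\Pi .\tag{12}$$

Let $c_0=\nu_1$, $c_1=C(X_1,X_1,X_2)$, $c_2=C(X_1,X_2,X_2)$ and $c_3=\nu_2$. Both forms $B_i=B_{X_i}$ are Lorentzian on $\Pi$, so $b_1=c_1^2-c_0c_2$ and $b_2=c_2^2-c_1c_3$ are positive. The covector

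$$\omega=b_2\,p_1+b_1\,p_2-(c_1c_2-c_0c_3)\,C(X_1,X_2,\cdot)$$

vanishes on $X_1$ and on $X_2$, by direct substitution. From $2B_iX_i'=(p_1-p_2)/f$ we find, modulo $\Pi$,

$$X_1'\equiv-\frac{B_1^{-1}\omega}{2fb_1},\qquad X_2'\equiv\frac{B_2^{-1}\omega}{2fb_2}.$$

Applying $\omega$ to (12) therefore gives

$$\frac{P_1\nu_1}{b_1}\,\omega B_1^{-1}\omega+\frac{P_2\nu_2}{b_2}\,\omega B_2^{-1}\omega=0 .$$

Each vector $B_i^{-1}\omega$ is $B_i$-orthogonal to the timelike vector $X_i$. Both terms are thus negative unless $\omega=0$.

So $\omega=0$, and the covectors $C(\Pi,\Pi,\cdot)$ span a two-dimensional space containing $k$. For regular $X\in\Pi$, the map $B_X$ sends $\Pi$ onto this space. The equation $2B_XX'=k$ is then tangent to $\Pi$, which proves the claim.

For such a planar flow, $C(Z,Z,\cdot)$ lies in $B_X\Pi$. Contracting with $X$ and $Z$ fixes it:

$$C(Z,Z,\cdot)=-B_X(vX+\sigma Z).\tag{13}$$

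Hence $4X''=-(m^2-v)X-(2m-\sigma)Z$ and $Z'=vX+\frac12(\sigma-3m)Z$. Differentiating $\mathcal N(Z)=\sigma v\nu$ now gives $\sigma'=\sigma^2-2m\sigma-3v$. In terms of $\Delta=\sigma^2-4v$, this and (9), (11) yield

$$\Delta'=(2\sigma-4m)\Delta,\qquad \psi'=\tfrac54\Delta-\tfrac14\psi^2,\qquad 2N'N'''-N''^2=-\tfrac9{16}\,v\,(\psi^2-\Delta)N^2 .\tag{14}$$

The sign of $\Delta$ is therefore constant. It has an algebraic meaning: $\mathcal N(xX+Z)=\nu(x^3-3vx+\sigma v)$ has two non-real roots exactly when $\Delta>0$.

We shall also use the reflection that reverses $s$ and exchanges the branes. It preserves the form of (6) and changes the signs of $m$, $\sigma$ and $\psi$.

---

We can now ask whether brane matter is able to cancel the cosmological constant.

**(B)** *Let $r_1=r_2=0$, with any norm function, gauging and brane superpotentials. At a stationary point with $V_0\ge0$, the displacement of one of the two branes has non-positive mass squared. For $V_0>0$ it is tachyonic.*

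Hold the $\Phi_i$ fixed, so that the $\rho_i$ are non-positive constants. Put $\gamma=\partial\Omega/\partial s_1=1+\rho_1m_1F_1$. Stationarity in $s_1$ reads

$$U_1'=2V_0\Omega\gamma .\tag{15}$$

Using (10), (11) and (15), with all local quantities evaluated on brane 1,

$$\frac{\partial^2\mathcal E}{\partial s_1^2}=v\Big(\tfrac34P_1\psi N-\Lambda_1F^2\Big)-2V_0\,\gamma\,(\gamma-m\Omega)+V_0\Omega\rho_1vF .\tag{16}$$

Since $F$ is concave and $F_2>0$, we have $m_1f<1$. Since $\Omega>0$, we have $0\le-\rho_1F_1<f$ and $0<f+\rho_2F_2\le f$. Therefore

$$\gamma>0,\qquad \gamma-m_1\Omega=1-m_1(f+\rho_2F_2)>0 .$$

The last two terms of (16) thus vanish for $V_0=0$ and have a negative sum for $V_0>0$.

Suppose that (B) fails. Then the first term of (16) is strictly positive, and so is its reflection on brane 2. This requires $v>0$ and

$$\tfrac34P_1\psi_1N_1>\Lambda_1F_1^2,\qquad -\tfrac34P_2\psi_2N_2>\Lambda_2F_2^2 .\tag{17}$$

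In particular $P_1P_2>0$, so the flow is planar. Also $\psi_2<0<\psi_1$, so $\psi$ increases somewhere, and (14) forces $\Delta>0$. Then $\sigma$ never vanishes, and after a reflection we may take $\sigma<0$.

On brane 1 we now have $4m>|\sigma|>2\sqrt v$, hence $m>0$ and $v<m|\sigma|$. Equation (15) gives $U_1'\ge0$, which by (10) and (11) means

$$\Lambda_1F^2\ge\tfrac34P_1\Big(4m-\frac vm\Big)N>\tfrac34P_1\psi N .$$

This contradicts (17) and proves (B).

The failure of brane matter that [1] reported for the RS background thus persists for every warp factor in this class, with any number of Polonyi fields and any expectation values. A neutral dilaton absent from $W$ cannot help, because the total potential is then proportional to $1/(S+\bar S)$.

---

We turn to negative vacuum energy. Call $\mathcal N$ hyperbolic if its restriction to every plane through a regular point has only real roots. The norms of Euclidean Jordan algebras, including the STU model, have this property.

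**(C)** *Let $r_i=0$, with constant $W_i$ and no brane matter. At a stationary point with $V_0<0$, either the warp factor is exponential, or the flow lies in a plane with $\Delta>0$. The second case is impossible for hyperbolic $\mathcal N$. For $\mathcal N=x^3-y^3$ it occurs for every $|W_2|>|W_1|>0$, as a non-supersymmetric minimum with all real moduli massive.*

Here the conditions from sliding the branes are

$$P_1N_1''=P_2N_2''=-2V_0f>0,\qquad P_2N_2'-P_1N_1'=V_0f^2 .\tag{18}$$

Eliminating the $P_i$ gives

$$\xi(s_1)=\xi(s_2),\qquad \xi(s)=s-2N'/N'' .\tag{19}$$

Suppose $v>0$, so that the flow is planar. By (9), $m$ decreases. The second equation of (18) excludes $m_2\ge0\ge m_1$, so after a reflection $m>0$ throughout. Let $R=\sqrt{N'}$. Then

$$\xi=s-\frac{R}{R'},\qquad \xi'=\frac{RR''}{R'^2},\qquad R''=-\frac{9\,v\,(\psi^2-\Delta)N^2}{64R^3}.\tag{20}$$

If $\Delta\le0$, then $R''\le0$. Equality at one point would give $\psi\equiv\Delta\equiv0$ by (14). That implies $N''\equiv0$, contrary to (18). So $R$ is strictly concave. As $R'(s_1)>0$, we have $R'>0$ on the whole interval. Then $\xi$ strictly decreases, contradicting (19).

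For the example take $0<y<x$ and $k=(1,-\kappa^2)$, with $0<\kappa<1$. Consider the flow

$$x^2=s,\qquad y^2=\kappa^2(s-1),\qquad s>1 .$$

Along it $z=y/x$ increases from $0$ to $\kappa$, and $sm=(1-\kappa^2z)/(1-z^3)>0$. We have $2X'=(e_1x,e_2y)$ with $e_1=1/s$ and $e_2=1/(s-1)$. By (13), the numbers $e_j-m$ are the roots of $e^2+\sigma e+v$. Hence $\psi^2-\Delta=4(3m-e_1)(3m-e_2)$. Up to positive factors,

$$3m-e_1\propto2-3\kappa^2z+z^3>0,\qquad 3m-e_2\propto3z^2-2\kappa^2z^3-\kappa^2 .$$

The second expression increases with $z$ and changes sign once, at some $s=s_0$. So $R$ is convex below $s_0$ and concave above it.

From $N=[s^{3/2}-\kappa^3(s-1)^{3/2}]^2$ we see that $R'\to-\infty$ as $s\to1$. At large $s$ we have $R=cs+\text{const}+O(1/s)$ with $c>0$. Thus $R'$ has a single zero $s_*<s_0$. The function $\xi$ rises from $-\infty$ on $(s_*,s_0)$ and falls to a finite limit on $(s_0,\infty)$.

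Every $s_1>s_0$ therefore has a unique partner $s_2\in(s_*,s_0)$ satisfying (19). The pair solves (18) for $P_2/P_1=N_1''/N_2''$. This ratio tends to $1$ as $s_1\to s_0$. As $s_1\to\infty$ it diverges, and so does $a_1/a_2$. Every ratio above $1$ is attained.

For $n=2$ the two brane positions exhaust the real moduli. With $d_i=2N_i'/N_i''>0$, we have $d_1-d_2=f$ and $N_i'''/N_i''=(1+\xi_i')/d_i$. The Hessian of $\mathcal E$ is

$$2|V_0|\begin{pmatrix}(d_2-f\xi_1')/d_1&-1\\-1&(d_1+f\xi_2')/d_2\end{pmatrix}.$$

It is positive definite because $\xi_1'<0<\xi_2'$. Supersymmetry is broken by (7), since $q$ and $k$ are independent. This proves (C).

Stabilization by constant superpotentials is therefore less generic than suggested in [1]. For a hyperbolic norm, a non-exponential warp factor admits no stationary point with $V<0$, and by (B) no fully massive one with $V\ge0$.

---

The remaining ingredient in (1) is the brane Einstein term. In the RS model it only rescales the two terms of $\Omega$. With a running bulk scalar, $\lambda$ varies along the flow, and the denominators in (6) change the shape of the potential.

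Take $\mathcal N=\frac{27}4x^2y$ and $k=(1,-1)$, with constant $W_i$, no brane matter, $r_1=0$ and $r_2=r$. Then $N=p_x^2p_y$. After a rescaling the flow is $p=(s,1-s)$, with $0<s_2<s_1<1$ and $N=s^2(1-s)$.

Define $\zeta=e^{-3T^x/2}$ and $\eta=e^{3T^y}$. Equation (4) gives $|\zeta|^2=s_2/s_1$ and $|\eta|^2=(1-s_2)/(1-s_1)$, and the theory is

$$K=-3\log\Big[(1-|\zeta|^2)^{2/3}(|\eta|^2-1)^{1/3}+r\,|\zeta^2\eta|^{2/3}\Big],\qquad W=W_1+W_2\,\zeta^2\eta .\tag{21}$$

The bulk part of this $K$ is one of the cases solved in [6].

**(D)** *For every $0<r<5^{5/3}/27$ there is a value of $|W_1/W_2|$ at which (21) has a Minkowski vacuum with broken supersymmetry, positive Kähler metric and both real moduli massive. Slightly smaller values give de Sitter vacua with the same properties. As $r\to0$, the ratio $a_2/a_1$ tends to zero.*

On brane 1, $U_1=-P_1s_1(2-3s_1)$ has a nondegenerate minimum at $s_1=\frac13$, with value $-P_1/3$.

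On brane 2, write $U_2=P_2/g(s_2)$, where $g=1/N'-\frac r3N^{-2/3}$. Then

$$g'=\tfrac29N'N^{-5/3}\,\big[r-\hat r(s)\big],\qquad \hat r=\frac{9N''N^{5/3}}{2N'^3}=\frac{9\,s^{1/3}(1-3s)(1-s)^{5/3}}{(2-3s)^3},$$

$$(\log\hat r)'=\frac{2(1-6s)}{3s(1-s)(1-3s)(2-3s)} .$$

On $0<s<\frac16$ the function $\hat r$ increases from $0$ to $5^{5/3}/27$. So there is a unique $s_2$ in this range with $\hat r(s_2)=r$. At that point $g'=0$ and $g''<0$. Moreover $r\lambda_2=3NN''/(2N'^2)$ there, which gives

$$1-r\lambda_2=\frac1{(2-3s_2)^2}>0,\qquad U_2=P_2\,s_2(2-3s_2)^3>0 .$$

Thus $U_2$ has a nondegenerate minimum at $s_2$, and the Kähler metric is positive by (A). Now choose

$$|W_1/W_2|^2=3s_2(2-3s_2)^3 .\tag{22}$$

The sum $U_1+U_2$ then vanishes at its minimum, so $V$ has a nondegenerate minimum in $(s_1,s_2)$ with $V=0$. By the implicit function theorem the minimum survives small changes of $P_1$. Its energy varies as $\partial V/\partial P_1=-1/(3\Omega^2)$, so lowering $P_1$ gives de Sitter space.

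At the Minkowski point,

$$\Big(\frac{a_2}{a_1}\Big)^6=\frac{27}2\,s_2^2(1-s_2),\qquad \Big|\frac{w_2}{w_1}\Big|^2=\frac{9s_2(1-s_2)}{2(2-3s_2)^3}<1 .$$

The inequality shows that $W\ne0$ for all values of the axions. Since $V\ge0$, supersymmetry is broken. For small $r$ we have $s_2\simeq(8r/9)^3$, so $a_2/a_1$ is proportional to $r$. This completes the proof of (D).

These vacua can be placed inside the domain of the effective theory. The rescaling $k\to\epsilon k$, $T\to T/\epsilon$, $r\to r/\epsilon$ changes $K$ only by a constant. It makes the interval arbitrarily long and the bulk curvature arbitrarily small in five-dimensional Planck units. A common rescaling of the $W_i$ then puts the moduli and gravitino masses arbitrarily far below the Kaluza–Klein scale.

---

In summary, the effective potential for any warp factor generated by vector multiplets is the sum (6) of two brane terms. With canonical brane kinetic terms it cannot give mass to all real moduli at non-negative vacuum energy. With constant superpotentials it can stabilize a non-exponential warp factor only for a non-hyperbolic norm. A single brane Einstein term lets the same two constants $W_1$ and $W_2$ break supersymmetry, fix the real moduli and cancel the cosmological constant.

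The cancellation is the tuning (22), and a large hierarchy requires a small $r$. The axions remain massless at tree level, and we have not computed loop corrections. Statements (B) and (C) do not cover bulk hypermultiplets that are charged or enter the brane superpotentials, such as those of [1,10].
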